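\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Energy Convergence of the Median Filter]{A Short Proof of Energy Convergence for the Continuous Median Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kr\"amer and Laux showed that, for well-prepared initial data, the continuous-time median filter converges to level-set mean curvature flow together with its energy. We give a short proof of their theorem. It rests on one observation: the amount of energy that can be saved by a uniformly small perturbation does not increase along the filter. This follows by truncating competitors and requires neither a regularization of the scheme nor compensated compactness. The argument also removes the curvature assumption on the data. The energies converge at every time, for every continuous initial function of bounded variation that is constant outside a bounded set.

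\medskip

\noindent\textbf{Mathematics Subject Classification (MSC2020)}: 53E10; 35D40 (Primary); 49Q20; 65M12 (Secondary).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A median filter replaces the value of an image at each point by a weighted median of the values nearby. Iterated with a small stencil, it approximates level-set mean curvature flow~\cite{Oberman}, and it acts on each level set as the thresholding scheme of Merriman, Bence, and Osher~\cite{MBO,EGL}. Uniform convergence of such monotone schemes is classical~\cite{BS,Evans,BG}, but it does not prevent area from being lost in the limit. Convergence of the energies rules this out, and it is the hypothesis of the conditional convergence theorems in~\cite{LS,LO}.

\medskip

Kr\"amer and Laux~\cite{KL} recently introduced a continuous-time median filter and proved that its energy does converge, provided that the non-local mean curvature of the initial data is bounded in $L^1$. Following Evans and Spruck~\cite{ES4}, they propagate this bound in time and conclude by compensated compactness. To differentiate the curvature in time, they smooth the sign function, cut off the kernel, and smooth the modulus in the $L^1$-norm. Removing these approximations then calls for stability and decay estimates.

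\medskip

We give a proof that works with the scheme itself and never differentiates the curvature. The key is to consider the largest amount by which the energy of a function can be lowered when its values may be changed by at most $\delta$. We show that this quantity is non-increasing along the filter. At the initial time it is small by lower semicontinuity alone, so no assumption on the curvature of the data is needed. Using the limit flow as a competitor then yields the convergence of the energies at every time.

\medskip

The closest earlier arguments concern mean convex sets. De Philippis and Laux~\cite{DPL}, for the Almgren--Taylor--Wang scheme, and Fuchs and Laux~\cite{FL}, for thresholding, propagate outward minimality and test it with a competitor built from the limit. Our monotone quantity plays the role of outward minimality when the curvature has no sign. The truncation inequality that we use to propagate it is known from the theory of nonlinear Dirichlet forms; see B\'enilan and Picard~\cite{BP}, Cipriani and Grillo~\cite{CG}, and, for the exact form used here, Brigati and Hartarsky~\cite[Theorem~1.3]{BH}. The observation that velocity and non-local curvature have opposite signs is taken from~\cite{KL}. We reprove both facts, as well as the well-posedness and uniform convergence of the scheme. Apart from textbook analysis, we only quote two standard facts on viscosity solutions, stated in Section~\ref{sec:viscosity}.

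\section{Main Results}\label{sec:results}

Let $d\geq 1$ and let $G_h(z)=(4\pi h)^{-d/2}e^{-|z|^2/4h}$ be the heat kernel on $\R^d$. For a bounded continuous function $f$, the median $\med_h f(x)$ is the unique minimizer of
\[
  c\mapsto \int_{\R^d}G_h(x-y)\,|c-f(y)|\,dy,
\]
see Lemma~\ref{lem:median}. The continuous median filter of~\cite{KL} is the evolution
\begin{equation}\label{eq:scheme}
  \partial_t u_h=A_hu_h,\qquad u_h(0)=u_0,\qquad\text{where}\quad A_hf:=\frac{\med_hf-f}{h}.
\end{equation}
We write $u_h(t)$ for $u_h(\cdot,t)$. By a solution of~\eqref{eq:scheme} we mean a classical one that is bounded on bounded time intervals. The energy of the scheme and its limit are
\[
  E_h(f):=\frac1{\sqrt h}\int_{\R^d}\int_{\R^d}G_h(x-y)\,|f(x)-f(y)|\,dx\,dy,
  \qquad
  E(f):=2c_0\int_{\R^d}|\nabla f|,
\]
where $c_0=1/\sqrt\pi$ and the last integral denotes the total variation.

The first statement identifies the limit of the scheme. For more regular data it is~\cite[Proposition~1]{KL}.

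\begin{proposition}[Convergence to the Viscosity Solution]\label{prop:viscosity}
Let $u_0\in C(\R^d)$ be constant outside a bounded set. Then~\eqref{eq:scheme} has a unique solution $u_h$. As $h\downarrow0$, it converges uniformly on $\R^d\times[0,T]$, for every $T<\infty$, to the unique bounded viscosity solution $u$ of
\begin{equation}\label{eq:mcf}
  \partial_tu=|\nabla u|\,\nabla\cdot\Big(\frac{\nabla u}{|\nabla u|}\Big),\qquad u(0)=u_0.
\end{equation}
\end{proposition}

The main result is that no energy is lost in this limit.

\begin{theorem}[Strong Convergence]\label{thm:main}
Let $u_0\in C(\R^d)$ be constant outside a bounded set and suppose that $E(u_0)<\infty$. Then
\[
  \lim_{h\downarrow0}E_h(u_h(t))=E(u(t))\qquad\text{for every }t\geq0.
\]
\end{theorem}

This contains~\cite[Theorem~1]{KL}, which gives the conclusion for almost every $t$. There, $u_0$ is constant outside a bounded set and Lipschitz, so that $E(u_0)<\infty$. In addition, it is assumed there that $u_0$ is $C^3_b$ off a closed nowhere dense set and that $\sup_{h\in(0,1]}\|H_h[u_0]\|_{L^1}<\infty$, where
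\begin{equation}\label{eq:H}
  H_h[f](x):=\frac2{\sqrt h}\int_{\R^d}G_h(x-y)\sign\big(f(x)-f(y)\big)\,dy,\qquad \sign 0:=0,
\end{equation}
is the non-local mean curvature. We need neither of these two assumptions.

All statements are invariant under adding a constant to $u_0$. From now on we therefore fix a closed ball $B$ and assume that $u_0$ belongs to the Banach space
\[
  X:=\{f\in C(\R^d): f=0\text{ outside }B\},\qquad\text{with norm }\|\cdot\|_\infty.
\]

Section~\ref{sec:idea} explains the idea. Sections~\ref{sec:existence} and~\ref{sec:viscosity} prove Proposition~\ref{prop:viscosity} by standard methods. Section~\ref{sec:energy} contains the new argument and the proof of Theorem~\ref{thm:main}. The elementary properties of the median are proved in Section~\ref{sec:median}, which does not depend on the other sections.

\section{Idea of Proof}\label{sec:idea}

The lower bound in Theorem~\ref{thm:main} is lower semicontinuity, so the issue is the upper bound. For $f\in X$ and $\delta\geq0$ define the \emph{excess}
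\begin{equation}\label{eq:excess}
  D_{h,\delta}(f):=\sup\big\{E_h(f)-E_h(w): w\in X,\ \|w-f\|_\infty\leq\delta\big\}.
\end{equation}
It is finite, since $0\leq D_{h,\delta}(f)\leq E_h(f)\leq 2h^{-1/2}\|f\|_{L^1}$. If $\delta=\|u_h(t)-u(t)\|_\infty$, then $u(t)$ is a competitor for $u_h(t)$, and so
\[
  E_h(u_h(t))-E_h(u(t))\leq D_{h,\delta}(u_h(t)).
\]
We will show that the right-hand side is at most $D_{h,\delta}(u_0)$. The latter vanishes as $h,\delta\to0$, because functions converging to $u_0$ cannot have less energy than $u_0$ in the limit.

\medskip

To see why the excess decreases, let $f$ and $g$ be the solution at an earlier and a slightly later time, and let $w$ be a competitor for $g$. Truncating $w$ at $f-\delta$ and $f+\delta$ produces a competitor $w-r$ for $f$. If the removed part $r$ is added to $f$, the sum of the two energies does not increase:
\[
  E_h(f+r)+E_h(w-r)\leq E_h(f)+E_h(w).
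\]
Moreover, $f+r$ lies pointwise between $f$ and $g$. The filter moves \emph{every point} against the first variation $H_h$ of the convex energy $E_h$. Undoing part of this motion therefore cannot lower the energy, so $E_h(g)\leq E_h(f+r)$ up to an error quadratic in the time step. The two inequalities together say that $w-r$ saves as much energy for $f$ as $w$ does for $g$, up to this error.

\section{Existence and Uniqueness of the Scheme}\label{sec:existence}

By Lemma~\ref{lem:median}, the median maps $X$ into itself and is $1$-Lipschitz in the supremum norm. Hence~\eqref{eq:scheme} is an ordinary differential equation in $X$.

\begin{lemma}[Existence and Contraction]\label{lem:existence}
For $u_0\in X$, problem~\eqref{eq:scheme} has a solution $u_h\in C^1([0,\infty);X)$. Any two solutions $v,w$ of the equation in~\eqref{eq:scheme} satisfy
\begin{equation}\label{eq:contraction}
  \|v(t)-w(t)\|_\infty\leq\|v(0)-w(0)\|_\infty .
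\end{equation}
In particular, $u_h$ is unique. Furthermore, for all $s,t\geq0$,
\begin{equation}\label{eq:time}
  \|\partial_tu_h(t)\|_\infty\leq\|A_hu_0\|_\infty,\qquad
  \|\partial_tu_h(t)-\partial_tu_h(s)\|_\infty\leq\tfrac2h\|A_hu_0\|_\infty|t-s|.
\end{equation}
\end{lemma}

\begin{proof}
The map $A_h\colon X\to X$ is $\frac2h$-Lipschitz, so the Picard--Lindel\"of theorem gives a global solution. For two solutions we have
\[
  \partial_t\big(e^{t/h}(v-w)\big)=\tfrac1h e^{t/h}(\med_hv-\med_hw).
\]
Thus $\zeta(t):=e^{t/h}\|v(t)-w(t)\|_\infty$ satisfies $\zeta(t)\leq\zeta(0)+\frac1h\int_0^t\zeta$, and Gr\"onwall's inequality gives~\eqref{eq:contraction}. Applying~\eqref{eq:contraction} to $u_h$ and its shift in time by $\tau$, dividing by $\tau$, and letting $\tau\downarrow0$ gives the first bound in~\eqref{eq:time}. The second follows from the first and the Lipschitz continuity of $A_h$.
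\end{proof}

\section{Convergence to the Viscosity Solution}\label{sec:viscosity}

For $p\in\R^d\setminus\{0\}$ and a symmetric matrix $Q$, set $F(p,Q):=\tr Q-p\cdot Qp/|p|^2$, so that~\eqref{eq:mcf} reads $\partial_tu=F(\nabla u,\nabla^2u)$.

\begin{definition}\label{def:viscosity}
A continuous function $u$ on $\R^d\times[0,\infty)$ is a \emph{viscosity sub-solution} if the following holds whenever $\phi\in C^2$ and $u-\phi$ has a local maximum at $(x_0,t_0)$ with $t_0>0$. At this point,
\[
  \partial_t\phi\leq F(\nabla\phi,\nabla^2\phi)\quad\text{if }\nabla\phi\neq0,
  \qquad\qquad
  \partial_t\phi\leq0\quad\text{if }\nabla\phi=0\text{ and }\nabla^2\phi=0.
\]
It is a \emph{viscosity solution} of~\eqref{eq:mcf} if $u$ and $-u$ are sub-solutions and $u(0)=u_0$.
\end{definition}

We quote two facts. First, this definition is equivalent to the usual one in terms of the semicontinuous envelopes of $F$, which is the one used in~\cite{KL}; see~\cite[Proposition~2.2]{BG}. Second, for bounded uniformly continuous $u_0$ there is at most one bounded viscosity solution; see~\cite[Theorem~2.1]{GGIS}, which extends~\cite{ES1,CGG}.

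The proof of Proposition~\ref{prop:viscosity} follows the method of Barles and Souganidis~\cite{BS}. The consistency computation it needs is of the type found in~\cite{Evans,BG}.

\begin{lemma}[Consistency]\label{lem:consistency}
Let $h\downarrow0$ along a sequence, and let $f_h$ be bounded in $C^2_b(\R^d)$ with $f_h\to f$ in $C^2_{\mathrm{loc}}$. Set $p=\nabla f(0)$ and $Q=\nabla^2f(0)$. Then the sequence $m_h:=A_hf_h(0)$ is bounded. It converges to $F(p,Q)$ if $p\neq0$, and to $0$ if $Q=0$.
\end{lemma}

\begin{proof}
It suffices to prove the claims along a further subsequence of any given subsequence. After rotating each $f_h$, and passing to a subsequence along which the rotations converge, we may assume that $\nabla f_h(0)=\sqrt h\,a_he_1$ with $0\leq a_h\to a\in[0,\infty]$. By Taylor's theorem,
\[
  \frac{f_h(\sqrt hz)-f_h(0)}h=a_hz_1+q_h(z),
\]
where $|q_h(z)|\leq K|z|^2$ for a fixed $K>0$ and $q_h(z)\to\frac12z\cdot Qz$ locally uniformly. Let $\gamma=G_1(z)\,dz$. By the characterization~\eqref{eq:quantile} of the median,
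\begin{equation}\label{eq:Ph}
  m_h\leq c\quad\Longleftrightarrow\quad P_h(c):=\gamma\{z:a_hz_1+q_h(z)\leq c\}\geq\tfrac12 .
\end{equation}

\emph{Case 1 -- $a<\infty$:} Here $p=0$. The functions $a_hz_1+q_h$ are uniformly bounded on a ball of $\gamma$-measure greater than $\frac12$, so $m_h$ is bounded by~\eqref{eq:Ph}. If $Q=0$ and $c\neq0$, then $P_h(c)\to\gamma\{az_1\leq c\}$. This limit is greater than $\frac12$ for $c>0$ and less than $\frac12$ for $c<0$. Hence $m_h\to0$.

\emph{Case 2 -- $a=\infty$:} Fix $c\in\R$. Since $\gamma\{z_1\leq0\}=\frac12$, the substitution $z=(s/a_h,z')$ gives
\[
  a_h\big(P_h(c)-\tfrac12\big)=\int_{\R^{d-1}}\int_\R G_1(z)\big(\mathbf 1_{\{s\leq c-q_h(z)\}}-\mathbf 1_{\{s\leq0\}}\big)\,ds\,dz'.
\]
Where the integrand is non-zero we have $|s|\leq|c|+K|z|^2$, and therefore $G_1(z)\leq Ce^{-|z'|^2/8-|s|/(8K)}$ with $C$ independent of $h$. By dominated convergence, the integral tends to
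\[
  \int_{\R^{d-1}}G_1(0,z')\Big(c-\tfrac12(0,z')\cdot Q(0,z')\Big)\,dz'=\frac{c-(\tr Q-Q_{11})}{\sqrt{4\pi}} .
\]
By~\eqref{eq:Ph}, it follows that $m_h\to\tr Q-Q_{11}$. This equals $F(p,Q)$ if $p\neq0$, and $0$ if $Q=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:viscosity}]
Existence and uniqueness of $u_h$ were shown in Lemma~\ref{lem:existence}. By the uniqueness of viscosity solutions, it suffices to show that every sequence $h\downarrow0$ has a subsequence along which $u_h$ converges to a bounded viscosity solution.

\emph{Step 1 -- Compactness:} Comparing $u_h$ in~\eqref{eq:contraction} with $0$ and with its own translates gives
\[
  \|u_h(t)\|_\infty\leq\|u_0\|_\infty,\qquad |u_h(x+y,t)-u_h(x,t)|\leq\|u_0(\cdot+y)-u_0\|_\infty .
\]
Let $\xi\in X$ be smooth. Comparing $u_h$ with the solution starting from $\xi$ and using~\eqref{eq:time} for that solution, we obtain
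\[
  \|u_h(t)-u_h(s)\|_\infty\leq2\|u_0-\xi\|_\infty+|t-s|\,\|A_h\xi\|_\infty .
\]
The norms $\|A_h\xi\|_\infty$ are bounded along our sequence. Otherwise $|A_h\xi(x_h)|\to\infty$ along a subsequence for some convergent points $x_h\in B$, contradicting Lemma~\ref{lem:consistency} for $f_h=\xi(x_h+\cdot)$. As smooth functions are dense in $X$, the $u_h$ are equicontinuous in space and time. They vanish outside $B$, so by the Arzel\`a--Ascoli theorem a subsequence converges uniformly on every $\R^d\times[0,T]$. The limit $u\in C([0,\infty);X)$ is bounded and satisfies $u(0)=u_0$.

\emph{Step 2 -- The Limit Equation:} Let $\phi$ and $(x_0,t_0)$ be as in Definition~\ref{def:viscosity}. We add $|x-x_0|^4+(t-t_0)^2$ to $\phi$ and modify it away from $(x_0,t_0)$, so that $\phi$ is constant outside a compact set and $(x_0,t_0)$ is the only global maximum point of $u-\phi$. Then $u_h-\phi$ attains its maximum over $\R^d\times[0,t_0+1]$ at points $(x_h,t_h)\to(x_0,t_0)$. Since the median preserves order and commutes with adding constants, we have for small $h$
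\[
  \partial_t\phi(x_h,t_h)=\partial_tu_h(x_h,t_h)=A_h[u_h(t_h)](x_h)\leq A_h[\phi(t_h)](x_h).
\]
Lemma~\ref{lem:consistency}, applied to $f_h=\phi(x_h+\cdot,t_h)$, gives the inequalities of Definition~\ref{def:viscosity} in the limit. Thus $u$ is a sub-solution. So is $-u$, because $-u_h$ solves the scheme as well.
\end{proof}

\section{Energy Convergence -- Proof of the Main Result}\label{sec:energy}

Recall the excess $D_{h,\delta}$ from~\eqref{eq:excess}. The following monotonicity takes the place of the $L^1$ curvature estimate.

\begin{proposition}[Monotonicity of the Excess]\label{prop:excess}
For all $u_0\in X$, $h>0$, and $\delta\geq0$, the function $t\mapsto D_{h,\delta}(u_h(t))$ is non-increasing.
\end{proposition}

We combine it with the well-known $\Gamma$-convergence of the energies, cf.~\cite{EO}, in the following form.

\begin{lemma}\label{lem:gamma}
For $f\in X$ we have $E_h(f)\leq E(f)$. If $f_h\to f$ in $X$ as $h\downarrow0$, then $\liminf_{h\downarrow0}E_h(f_h)\geq E(f)$.
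\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:excess}]
Let $f,g\in X$, and let $w\in X$ satisfy $\|w-g\|_\infty\leq\delta$. Define
\[
  r:=\psi(w-f)\in X,\qquad\text{where}\quad\psi(s):=(s-\delta)_+-(-s-\delta)_+ .
\]
Since $|s-\psi(s)|\leq\delta$, we have $\|(w-r)-f\|_\infty\leq\delta$. Thus $w-r$ is a competitor for $f$.

\emph{Step 1 -- Truncation:} We claim that
\begin{equation}\label{eq:truncation}
  E_h(f+r)+E_h(w-r)\leq E_h(f)+E_h(w).
\end{equation}
Fix $x,y$ and put $a=f(x)-f(y)$ and $b=w(x)-w(y)$. As $\psi$ is non-decreasing and $1$-Lipschitz, $r(x)-r(y)=\theta(b-a)$ for some $\theta\in[0,1]$. The increments of $f+r$ and $w-r$ are therefore $(1-\theta)a+\theta b$ and $\theta a+(1-\theta)b$. Their moduli add up to at most $|a|+|b|$, and integrating gives~\eqref{eq:truncation}.

\emph{Step 2 -- Convexity:} From $|a|-|b|\leq\sign(a)(a-b)$ and the symmetry of $G_h$ we get
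\begin{equation}\label{eq:subgradient}
  E_h(g)-E_h(v)\leq\int_{\R^d}H_h[g]\,(g-v)\,dx\qquad\text{for all }v\in X.
\end{equation}
The function $v=f+r$ lies pointwise between $f$ and $g$. Indeed, where $r>0$ we have $f<f+r=w-\delta\leq g$, and where $r<0$ we have $f>f+r=w+\delta\geq g$. Hence
\[
  E_h(g)-E_h(f+r)\leq\int_{\R^d}\big(H_h[g]\,(g-f)\big)_+\,dx .
\]
By~\eqref{eq:truncation}, we also have $E_h(f+r)-E_h(w)\leq E_h(f)-E_h(w-r)\leq D_{h,\delta}(f)$. Adding these two inequalities and taking the supremum over $w$ yields
\begin{equation}\label{eq:onestep}
  D_{h,\delta}(g)\leq D_{h,\delta}(f)+\int_{\R^d}\big(H_h[g]\,(g-f)\big)_+\,dx .
\end{equation}

\emph{Step 3 -- Summation in Time:} Take $f=u_h(t)$ and $g=u_h(t+\tau)$. By~\eqref{eq:time},
\[
  g-f=\tau A_hg+e,\qquad\text{with } e\in X,\quad\|e\|_\infty\leq\tfrac{\tau^2}h\|A_hu_0\|_\infty .
\]
We have $H_h[g]\,A_hg\leq0$ pointwise by Lemma~\ref{lem:median}(iii), and $|H_h[g]|\leq2/\sqrt h$. So~\eqref{eq:onestep} becomes
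\[
  D_{h,\delta}(u_h(t+\tau))\leq D_{h,\delta}(u_h(t))+C\tau^2,\qquad C:=2h^{-3/2}|B|\,\|A_hu_0\|_\infty .
\]
Dividing an interval $[t_1,t_2]$ into $N$ equal parts and summing gives
\[
  D_{h,\delta}(u_h(t_2))\leq D_{h,\delta}(u_h(t_1))+C(t_2-t_1)^2/N .
\]
Letting $N\to\infty$ with $h$ fixed proves the proposition.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gamma}]
We use the two identities
\[
  E_h(f)=\int_{\R^d}G_1(z)\int_{\R^d}\frac{|f(x+\sqrt hz)-f(x)|}{\sqrt h}\,dx\,dz,
  \qquad
  \int_{\R^d}G_1(z)\,|z\cdot p|\,dz=2c_0|p| .
\]
For $f\in C^1_c(\R^d)$ the inner integral is at most $\int|z\cdot\nabla f|\,dx$, which gives $E_h(f)\leq E(f)$. For $f\in X$ and a standard mollifier $\rho_\eps$ we thus have $E_h(\rho_\eps*f)\leq E(\rho_\eps*f)\leq E(f)$, and we let $\eps\downarrow0$.

Now let $f_h\to f$ in $X$. Jensen's inequality gives $E_h(f_h)\geq E_h(\rho_\eps*f_h)$. Since $\rho_\eps*f_h\to\rho_\eps*f$ in $C^1$, the difference quotients of $\rho_\eps*f_h$ converge pointwise to $z\cdot\nabla(\rho_\eps*f)(x)$. By Fatou's lemma, $\liminf_{h\downarrow0}E_h(f_h)\geq E(\rho_\eps*f)$. Letting $\eps\downarrow0$ and using the lower semicontinuity of the total variation concludes the proof.
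\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t\geq0$. By Proposition~\ref{prop:viscosity}, $\delta_h:=\|u_h(t)-u(t)\|_\infty\to0$, and $u(t)\in X$. Lemma~\ref{lem:gamma} gives the lower bound $\liminf_{h\downarrow0}E_h(u_h(t))\geq E(u(t))$.

For the upper bound, we take $u(t)$ as a competitor for $u_h(t)$. By Lemma~\ref{lem:gamma} and Proposition~\ref{prop:excess},
\begin{equation}\label{eq:upper}
  E_h(u_h(t))\leq E_h(u(t))+D_{h,\delta_h}(u_h(t))\leq E(u(t))+D_{h,\delta_h}(u_0).
\end{equation}
Choose $w_h\in X$ with $\|w_h-u_0\|_\infty\leq\delta_h$ and $D_{h,\delta_h}(u_0)\leq E_h(u_0)-E_h(w_h)+h$. Then $w_h\to u_0$ in $X$. Since $E(u_0)<\infty$, Lemma~\ref{lem:gamma} gives
\[
  \limsup_{h\downarrow0}D_{h,\delta_h}(u_0)\leq E(u_0)-\liminf_{h\downarrow0}E_h(w_h)\leq0 .
\]
Together with~\eqref{eq:upper}, this proves the theorem.
\end{proof}

\begin{remark}
For $\delta\geq\|u_0\|_\infty$ the zero function is a competitor, so $D_{h,\delta}(u_h(t))=E_h(u_h(t))$. Proposition~\ref{prop:excess} therefore contains the dissipation of energy. In particular $E_h(u_h(t))\leq E(u_0)$, so the limit in Theorem~\ref{thm:main} is finite and the time-integrated energies converge as well. On the other hand, \eqref{eq:subgradient} gives $D_{h,\delta}(u_0)\leq\delta\|H_h[u_0]\|_{L^1}$. For the well-prepared data of~\cite{KL}, inequality~\eqref{eq:upper} thus yields the quantitative bound
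\[
  E_h(u_h(t))\leq E(u(t))+\|H_h[u_0]\|_{L^1}\,\|u_h(t)-u(t)\|_\infty .
\]
\end{remark}

\section{Properties of the Median}\label{sec:median}

It remains to verify the facts about the median used above. Let $\mu_x$ denote the probability measure $G_h(x-y)\,dy$.

\begin{lemma}\label{lem:median}
Let $f,g$ be bounded and continuous. The median $\med_hf(x)$ exists, is unique, and is characterized by
\begin{equation}\label{eq:quantile}
  \med_hf(x)\leq c\quad\Longleftrightarrow\quad\mu_x\{f\leq c\}\geq\tfrac12 .
\end{equation}
Moreover, the following statements hold.
\begin{enumerate}
\item[(i)] The median preserves order. It commutes with adding constants, with $f\mapsto-f$, and with isometries of $\R^d$. It satisfies $\|\med_hf-\med_hg\|_\infty\leq\|f-g\|_\infty$.
\item[(ii)] If $f\in X$, then $\med_hf\in X$.
\item[(iii)] $H_h[f]\,(\med_hf-f)\leq0$ everywhere.
\end{enumerate}
\end{lemma}

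\begin{proof}
The function $\Phi(c)=\int|c-f|\,d\mu_x$ is convex and coercive. Its right derivative is $2\mu_x\{f\leq c\}-1$ and its left derivative is $1-2\mu_x\{f\geq c\}$. Hence minimizers exist, and they are the numbers $m$ with $\mu_x\{f\leq m\}\geq\frac12$ and $\mu_x\{f\geq m\}\geq\frac12$. If $m<m'$ were two minimizers, the open set $\{m<f<m'\}$ would be $\mu_x$-null. This is impossible, since it is non-empty by the intermediate value theorem. So the minimizer is unique, and it is at most $c$ exactly when the right derivative at $c$ is non-negative. This is~\eqref{eq:quantile}.

(i) Order preservation follows from~\eqref{eq:quantile}, and the symmetries follow from uniqueness. The Lipschitz bound follows by taking medians in $g-\|f-g\|_\infty\leq f\leq g+\|f-g\|_\infty$, as in~\cite{CT}.

(ii) By (i), $|\med_hf(x+y)-\med_hf(x)|\leq\|f(\cdot+y)-f\|_\infty$, so $\med_hf$ is continuous. If $x\notin B$, then $B$ lies in a half-space whose boundary contains $x$. Hence $\mu_x\{f=0\}\geq\frac12$, and $0$ minimizes $\Phi$.

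(iii) By~\eqref{eq:H}, the number $\frac{\sqrt h}2H_h[f](x)$ is a subgradient of $\Phi$ at $f(x)$. Therefore
\[
  \tfrac{\sqrt h}2H_h[f](x)\big(\med_hf(x)-f(x)\big)\leq\Phi(\med_hf(x))-\Phi(f(x))\leq0.\qedhere
\]
\end{proof}

\end{document}
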